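\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{[\![#1]\!]}
\begin{document}

\title{Roughness of arbitrary amplitude in the Microtrap: the height law beyond first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the strength $u_s$ of the random potential above a rough current-carrying wire to all orders in the displacement of its edges. The center of the wire is a Gaussian colored noise with amplitude $\sigma$ and correlation length $\xi$, and the width is at most $W$. At large height $d$ we find $u_s^2\simeq A\sigma^2\xi_*d^{-5}$, where $A$ is explicit and $\xi\le\xi_*\le\xi+W/\sqrt\pi$ for every $\sigma$. The usual first-order result, $\xi_*=\xi$, is thus an exact lower bound. For constant width and $\sigma\ll W$, we show that $\xi_*$ equals $\xi+\sigma$ up to logarithmic factors. The known relation between the decay exponent and $\xi$ holds with a controlled error for gentle edges. For steep edges, first-order theory underestimates the potential by an arbitrarily large factor. The results change the criterion by which the quality of an atom chip wire should be judged.
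\end{abstract}

\maketitle

\section{INTRODUCTION}

Atom chips hold ultracold atoms very close to a current-carrying wire. A small meander of the current is then felt as a random potential along the trap, and a Bose-Einstein condensate breaks into fragments~\cite{Kraft,Esteve}. The effect is described by the rms potential $u_s$ at height $d$ and by the power index
\[
\alpha(d)=-\partial\ln u_s/\partial\ln d .
\]
White edge noise gives $\alpha\to5/2$~\cite{Wang,Schumm}, while the data of Ref.~\cite{Kraft} give about $2.2$. Wu \emph{et al.}~\cite{Wu} ascribed the difference to an exponential edge correlation with a finite length $\xi$, and computed $\alpha$ against $\xi$ numerically. Moktadir \emph{et al.}~\cite{Moktadir} treated general self-affine edges and concluded that a good wire should minimize $\sigma^2\xi$, where $\sigma$ is the rms displacement. Japha \emph{et al.}~\cite{Japha} included surface and bulk disorder.

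All these calculations are of first order in the disorder, which requires a small edge slope~\cite{Wang}. However, an exponentially correlated edge has infinite mean square slope, and the wires quoted in Ref.~\cite{Moktadir} have $\sigma/\xi$ as large as $0.35$. To our knowledge neither the size nor the sign of the error has been determined. The closest nonperturbative work concerns Stokes flow over a smooth random wall with a finite range of dependence. There G\'erard-Varet~\cite{GV} proved a far-field power law and a central limit theorem, with an unspecified nonnegative amplitude.

In this paper we remove the expansion. We prove that for every amplitude there are finite lengths $\xi_*$ and $\Lambda>0$ such that, at all heights,
\begin{equation}\label{law}
1-\frac{\Lambda^2}{d^2}\le\frac{u_s^2\,d^5}{A\sigma^2\xi_*}\le1,
\qquad A=\frac{45(\mu_B\mu_0I_0)^2}{1024\pi},
\end{equation}
where $I_0$ is the current. At large height,
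\begin{equation}\label{alpha}
\alpha(d)=\frac52-\frac{\Lambda^2}{d^2}+O(d^{-4}).
\end{equation}
For a wire of width at most $W$, the effective correlation length obeys
\begin{equation}\label{universal}
\xi\le\xi_*\le\xi+W/\sqrt\pi .
\end{equation}

We then locate $\xi_*$ within this range. Let the width be constant, let $H$ be the Hurst exponent ($H=1/2$ in Ref.~\cite{Wu}), and put
\[
L=\ln\Big(e+\frac{\xi+W}{\sigma}+\frac W\xi\Big).
\]
Throughout, $c$, $c_0$ and $C$ are positive constants that depend only on $H$. If $\sigma\sqrt L\le c_0W$ with $c_0$ small enough, then
\begin{equation}\label{sharp}
\max\big(\xi,\;c\,\sigma L^{-\frac32-\frac1{2H}}\big)\le\xi_*\le\xi+C\sigma L^{\frac32}.
\end{equation}
The same analysis bounds the error of the first-order $\alpha$--$\xi$ relation at finite height. Finally, we obtain the limiting statistics of the potential and of the number of fragments.

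\section{THE DISORDER POTENTIAL TO ALL ORDERS IN THE ROUGHNESS}

The wire is a thin film of uniform conductivity in the plane $x=0$. It fills $a(z)<y<b(z)$, with $a=f-w/2$ and $b=f+w/2$. The center $f$ is a stationary Gaussian process with zero mean and correlation~\cite{Moktadir}
\begin{equation}
R(r)=\sigma^2e^{-|r/\xi_0|^{2H}},\qquad 0<H\le1 .
\end{equation}
We define $\xi$ by $\int R\,dr=2\sigma^2\xi$, so that $\xi=\xi_0$ for $H=1/2$. The width $w$ is any continuous stationary process, independent of $f$, with $0<w\le W$. Two independent Gaussian edges with equal statistics have independent sum and difference, so they are covered once the width is cut off. No smallness is assumed.

The sheet current is $I_0(\partial_y\psi\,\mathbf e_z-\partial_z\psi\,\mathbf e_y)$. The stream function $\psi$ is bounded and harmonic in the wire. It equals $0$ on and beyond the left edge, and $1$ on and beyond the right edge. As in the earlier work, the potential is $U=\mu_BB_z$ on the line $x=d$, $y=0$, and $u_s^2=\langle U^2\rangle$. An integration by parts in the Biot-Savart law gives
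\begin{gather}
U(z)=\frac{\mu_B\mu_0I_0}{4\pi}\iint(\psi-1_{y>0})\,Q_d(y,z'-z)\,dy\,dz',\nonumber\\
Q_d(y,s)=\frac{3ds}{(d^2+y^2+s^2)^{5/2}},\label{biot}
\end{gather}
with $\psi=\psi(y,z')$.

The value $\psi(y,z)$ is the probability that a Brownian walker started at $(y,z)$ reaches the right edge first. Write its position as $(y-X_t,z+V_t)$, where $X$ and $V$ are independent standard Brownian motions, and put
\[
a_t=X_t+a(z+V_t),\qquad b_t=X_t+b(z+V_t).
\]
The walker is inside the wire when $a_t<y<b_t$. Let $\tau$ be the first time at which the running maximum of $a_t$ meets the running minimum of $b_t$. Their common value is
\begin{equation}\label{theta}
\Theta_z=\inf_{t\ge0}\max\Big\{b_t,\ \max_{t'\le t}a_{t'}\Big\}\in[a(z),b(z)].
\end{equation}
Walkers with $y>\Theta_z$ leave to the right, and those with $y<\Theta_z$ leave to the left. Hence $\psi(y,z)=\Pr(\Theta_z<y)$. This is the idea of Siegmund duality~\cite{Siegmund}, and similar min-max formulas describe two-sided reflection~\cite{Kruk}. With $\E_w$ the average over the walker, Eq.~(\ref{biot}) becomes
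\begin{equation}\label{field}
U(z)=-\frac{\mu_B\mu_0I_0}{4\pi}\int dz'\,\E_w\!\int_0^{\Theta_{z'}}\!Q_d(y,z'-z)\,dy .
\end{equation}
The centroid of the current is $Y(z)=\E_w\Theta_z$. Since $\Theta_z$ changes sign under $(f,X)\to(-f,-X)$, both $U$ and $Y$ have zero mean for each fixed width profile.

Two properties of $\Theta_z$ hold for any roughness. First, for a continuous displacement $\eta$ of the center,
\begin{equation}\label{local}
\min_J\eta\le\Theta_z[f+\eta]-\Theta_z[f]\le\max_J\eta ,
\end{equation}
where $J=z+V([0,\tau])$ is the interval explored in the wire $f$. For the upper bound, evaluate Eq.~(\ref{theta}) at a time $t\le\tau$ with $b_t=\Theta_z$. For the lower bound, use $b_t\ge\Theta_z$ when $t\le\tau$, and $\max_{t'\le\tau}a_{t'}=\Theta_z$ when $t>\tau$.

Second, $J$ is short. If $\tau>t$, the range (maximum minus minimum) of $X+f(z+V)$ on $[0,t]$ is less than $W$. This condition defines a symmetric convex set of paths. By Anderson's inequality~\cite{Anderson}, shifting such a set cannot increase its centered Gaussian measure. Therefore
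\begin{equation}\label{anderson}
\Pr(\tau>t\mid V,f,w)\le\Pr(\tau_W>t),
\end{equation}
where $\tau_W$ is the time at which the range of $X$ reaches $W$. This time has mean $W^2/2$ and an exponential tail on the scale $W^2$~\cite{Imhof}. In every wire we then have $\Pr(|J|>x)\le Ce^{-cx/W}$, with $|J|$ the length of $J$.

We now average over $f$. Let $(\cdot,\cdot)$ be the Cameron-Martin scalar product, for which $(\eta,R(\cdot-x))=\eta(x)$. By Eq.~(\ref{theta}), $\Theta_z$ is Lipschitz in $f$ for the supremum norm. It therefore has a bounded gradient $D\Theta_z$ almost everywhere~\cite{Bogachev}. By Eq.~(\ref{local}) and convex separation, this gradient lies in the closed convex hull of the functions $R(\cdot-x)$ with $x\in J$. That is,
\begin{equation}\label{nu}
D\Theta_z=\int R(\cdot-x)\,\nu_z(dx),
\end{equation}
where $\nu_z$ is a \emph{probability} measure on $J$.

Square integrable functionals with square integrable gradients satisfy the Gaussian covariance identity~\cite{NP}
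\begin{equation}\label{cov}
\mathrm{Cov}(F,G)=\int_0^1\big\langle(DF[f],DG[f_\theta])\big\rangle\,d\theta .
\end{equation}
Here $f_\theta=\theta f+\sqrt{1-\theta^2}\,\tilde f$, and $\tilde f$ is an independent copy of $f$. Our use of this identity follows its use for Gaussian maxima~\cite{Chatterjee}.

Take two independent walkers. Let $\Theta,\nu$ belong to the first, started at $z=0$ in the wire $f$. Let $\Theta',\nu'$ belong to the second, started at $z=r$ in the wire $f_\theta$ with the same width profile. Define
\[
\Omega_r=\iint R(x'-x)\,\nu(dx)\,\nu'(dx'),\qquad 0\le\Omega_r\le\sigma^2 .
\]
Unless $|J|+|J'|>|r|/2$, we have $\Omega_r\le R(r/2)$. So for any fixed wires,
\begin{equation}\label{decay}
(\E_w\Omega_r^2)^{1/2}\le R(r/2)+C\sigma^2e^{-c|r|/W}.
\end{equation}
This makes all the integrals below absolutely convergent.

Let $\E$ average over the wires, the walkers and a uniform $\theta\in[0,1]$. Equation~(\ref{cov}) gives $\langle Y(0)Y(r)\rangle=\E\Omega_r$, and we define
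\begin{equation}\label{xistar}
2\sigma^2\xi_*=\int\langle Y(0)Y(r)\rangle\,dr=\int\E\Omega_r\,dr .
\end{equation}
Next we apply Eq.~(\ref{cov}) to Eq.~(\ref{field}) with the chain rule, and use stationarity to integrate over the common position of the two walkers. Since $\int Q_d(0,s)^2ds=45\pi/(128d^5)$, we get the exact result
\begin{gather}
u_s^2=\frac{A}{2d^5}\int dr\,\E\Big[\Omega_r\,
\kappa\Big(\frac\Theta d,\frac{\Theta'}d,\frac rd\Big)\Big],\label{exact}\\
\kappa(y,y',r)=\frac{128}{45\pi}\int Q_1(y,s)\,Q_1(y',s+r)\,ds .\nonumber
\end{gather}

\section{DEPENDENCE OF THE POTENTIAL ON THE HEIGHT FOR ARBITRARY AMPLITUDE}

The weight in Eq.~(\ref{exact}) is positive, so
\[
\av{F}=\frac{1}{2\sigma^2\xi_*}\int\E[\Omega_rF]\,dr
\]
is a probability average, and $u_s^2=A\sigma^2\xi_*d^{-5}\av{\kappa}$. A Fourier transform gives
\begin{gather*}
\kappa=\int_0^\infty m(y,\beta)\,m(y',\beta)\cos(\beta r)\,P(\beta)\,d\beta,\\
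m=\frac{K_1(\beta\sqrt{1+y^2})}{\sqrt{1+y^2}\,K_1(\beta)},\qquad
P=\frac{512}{45\pi^2}\,\beta^4K_1(\beta)^2 ,
\end{gather*}
where $K_1$ is the modified Bessel function. The standard integral
\[
\int_0^\infty\!\beta^{n-1}K_1^2\,d\beta=
\frac{2^{n-3}\,\Gamma(\frac n2+1)\Gamma(\frac n2)^2\Gamma(\frac n2-1)}{\Gamma(n)}
\]
shows that $P$ is normalized and has second moment $35/8$.

The function $m$ is proportional to $\int_0^\infty e^{-(1+y^2)u-\beta^2/4u}du$. It thus lies in $(0,1]$ and is convex in $y^2$, so it stays above its tangent at $y^2=0$. With $m'=m(y',\beta)$ we also have
\[
mm'\cos\beta r\ge1-(1-m)-(1-m')-\beta^2r^2/2 .
\]
Hence $\kappa$ lies above its second-order Taylor polynomial. Its coefficients follow from the second moment of $P$ and from $\kappa(y,y,0)=(1+y^2)^{-7/2}$:
\begin{equation}\label{kappa}
1-\tfrac74(y^2+y'^2)-\tfrac{35}{16}r^2\le\kappa\le1 .
\end{equation}
Averaging proves Eq.~(\ref{law}), with
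\begin{equation}
\Lambda^2=\tfrac74\av{\Theta^2+\Theta'^2}+\tfrac{35}{16}\av{r^2}.
\end{equation}

Equation~(\ref{decay}) and the bounds $|\Theta|\le|f(0)|+W$, $|\Theta'|\le|f_\theta(r)|+W$ make all moments finite. The kernel $\kappa$ is even in each argument and has bounded derivatives. So $\av{\kappa}=1-\Lambda^2/d^2+O(d^{-4})$, and this expansion may be differentiated in $d$. This proves Eq.~(\ref{alpha}). Moreover, the density of $r$ is at most $1/(2\xi_*)$, which forces $\av{r^2}\ge\xi_*^2/3$. Together with Eq.~(\ref{decay}) this gives
\begin{equation}\label{Lambda}
\tfrac{35}{48}\,\xi_*^2\le\Lambda^2\le C(\sigma+\xi+W)^2\,\frac{\xi+W}{\xi_*}.
\end{equation}

We turn to Eq.~(\ref{universal}). Equations~(\ref{nu}) and (\ref{cov}) give $\langle Y(0)f(r)\rangle=\E\int R(x-r)\nu(dx)$. Since $\nu$ has unit mass, we obtain the sum rule
\begin{equation}
\int\langle Y(0)f(r)\rangle\,dr=2\sigma^2\xi .
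\end{equation}
It expresses the fact that a rigid shift of the wire shifts the current by the same amount. The integrated autocorrelation of $Y-f$ is therefore $2\sigma^2(\xi_*-\xi)$. This is a spectral density at zero wave number and cannot be negative, so $\xi_*\ge\xi$. The argument is that of the Cram\'er-Rao bound, with the current as an unbiased estimator of the position of the wire.

For the upper bound, fix the wires, the first walker and a point $x$ drawn from $\nu$. Then
\[
\int R(x'-x)\,\nu'(dx')\le\max_{t\le\tau'}R(r+V'_t-x).
\]
The right side increases with $\tau'$. By Eq.~(\ref{anderson}), its mean can only grow if we replace $\tau'$ by a time $\tau_W$ independent of $V'$. This time does not depend on $r$. Because $R$ is even and decreases with $|r|$, the integral over $r$ is now $\sigma^2(2\xi+|V'([0,\tau_W])|)$. The mean range of a Brownian motion over a time $t$ is $2\sqrt{2t/\pi}$, and $\E\sqrt{\tau_W}\le W/\sqrt2$. Thus $\xi_*\le\xi+W/\sqrt\pi$, which completes the proof of Eq.~(\ref{universal}).

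\section{THE ERROR OF THE FIRST-ORDER POWER INDEX}

From here on $w=W$. In this section and the next we assume $\sigma\sqrt L\le c_0W$. We compare $u_s$ with the first-order result~\cite{Wang,Schumm,Moktadir,Wu},
\begin{gather}
u_1^2=\Big(\frac{\mu_B\mu_0I_0}{2\pi}\Big)^2\!\int\frac{dk}{2\pi}\,\hat R(k)\,k^4K_1(|k|d)^2\,T(k)^2,\label{first}\\
T(k)=\int_{-W/2}^{W/2}\frac{dy}{W}\,\frac{\cosh ky}{\cosh(kW/2)}\,m(y/d,|k|d),\nonumber
\end{gather}
where $\hat R$ is the Fourier transform of $R$. We shall use Pickands' estimate~\cite{Pickands} with a union bound. For $x\ge1$, it gives
\begin{equation}\label{pick}
\Pr\Big(\max_{|z|\le l}|f|>\sigma x\Big)\le C\Big(1+\frac l\xi\Big)x^{1/H}\bar\Phi(x),
\end{equation}
where $\bar\Phi$ is the tail of the standard normal law.

The idea is that weak roughness moves $\nu$ only slightly. Let $\Theta^0$ be the threshold (\ref{theta}) of the straight wire, and let $p_t=\Theta^0-X_t$. This path first touches one of the lines $\pm W/2$ at a time $t_0$, and it touches the other before crossing either.

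Put $h=4\sigma\sqrt L$, so that $h\le W/20$ for small $c_0$. Call the sets $p\ge W/2-3h$ and $p\le-W/2+3h$ the right and left zones. Let $t_3$ be the first time at which $|p_t|=W/2+3h$. We call the path regular if it passes between the zones only once before $t_3$. In that case let $\mathcal T$ be the time interval from its first to its last visit to the first zone, before $t_3$. Otherwise let $\mathcal T=[0,t_3]$. The interval $\mathcal T$ depends only on $X$ and contains $t_0$.

Suppose $|f|<h$ on $z+V([0,t_3])$. We claim that
\begin{equation}\label{support}
|\Theta_z-\Theta^0|<h,\qquad \mathrm{supp}\,\nu_z\subset z+V(\mathcal T).
\end{equation}
The first statement follows from Eq.~(\ref{local}). For an irregular path the second holds because $\tau\le t_3$. For a regular path, let the first zone be the right one; the other case is its mirror image. There are three kinds of times in Eq.~(\ref{theta}):
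\begin{itemize}
\item For $t\ge t_3$, the running maximum of $a_t$ exceeds $\Theta^0+2h$.
\item For $t<t_3$ outside $\mathcal T$, we have $b_t>\Theta^0+2h$.
\item For $t\in\mathcal T$, the running maximum of $a_t$ is below $\Theta^0-2h$.
\end{itemize}
Hence $\Theta_z=\min_{\mathcal T}b_t$. This remains true under small changes of $f$, which proves the claim.

Next we show that $\mathcal T$ is short. If $|y-\Theta^0|<h$, the walker $y-X_t$ stays within $h$ of $p_t$. It is in an enlarged zone, $|y-X_t|\ge W/2-4h$, whenever $p_t$ is in a zone. It also avoids the barriers $\pm(W/2+4h)$ until $t_3$.

Now fix $y$. Starting from an enlarged zone, the walker reaches the opposite one before a barrier with probability at most $8h/W$. It avoids the barriers for a time $u^2$ with probability at most $8h/u$. An irregular path makes two such passages. A regular path with $|\mathcal T|>u^2$ first survives for a time $u^2$ and then makes one passage. We use the strong Markov property and integrate over $|y|<W/2+h$. Each path is counted by a set of $y$ of length $2h$, so
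\begin{align*}
2h\Pr(\text{irregular})&\le(W+2h)(8h/W)^2,\\
2h\Pr(\text{regular},|\mathcal T|>u^2)&\le(W+2h)(8h/u)(8h/W).
\end{align*}
Also $t_3\le\tau_{W+6h}$. Therefore
\[
\Pr(|\mathcal T|>u^2)\le C\min\big(h/u+h/W,\ e^{-cu^2/W^2}\big).
\]
We integrate over $u$ and use the independence of $V$ and $\mathcal T$ to get
\begin{equation}\label{short}
\E|V(\mathcal T)|\le Ch\ln(W/h)\le C\sigma L^{3/2}.
\end{equation}

The same argument with $h\to0$ identifies the linear response of $\Theta_z$ at $f=0$. It is $\eta(z+V_{t_0})$, because the minimum of $b_t$ on $\mathcal T$ is almost surely attained only at $t_0$. So $u_1^2$ is given by Eq.~(\ref{exact}) with the straight-wire thresholds and the weight $\Omega_r^0=R(r+V'_{t'_0}-V_{t_0})$.

We compare the two expressions on the good event that both walkers satisfy the hypothesis of Eq.~(\ref{support}), each in its own wire. There $|\Omega_r-\Omega_r^0|$ is at most the variation of $R$ on the interval $r+V'(\mathcal T')-V(\mathcal T)$. The integral of this variation over $r$ is $2\sigma^2(|V(\mathcal T)|+|V'(\mathcal T')|)$, whose mean is bounded by Eq.~(\ref{short}). The two values of $\kappa$ differ by at most $Ch/d$, while $\int\Omega_r^0dr=2\sigma^2\xi$.

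By Eq.~(\ref{pick}), the complementary event has probability at most $Ce^{-2L}$ for each $r$. By Eq.~(\ref{decay}) and the Cauchy-Schwarz inequality, its contribution to the integral is at most $C\sigma^2(\xi+W)e^{-L}\le C\sigma^3$. Adding these estimates, we obtain at every height
\begin{equation}\label{error}
|u_s^2-u_1^2|\le C\,\frac{A\sigma^2}{d^5}\,\sigma L^{3/2}\Big(1+\frac\xi d\Big).
\end{equation}
The limit $d\to\infty$ gives the upper bound in Eq.~(\ref{sharp}).

Applying $d\,\partial_d$ to Eq.~(\ref{exact}) replaces $\kappa$ by another bounded kernel with bounded derivatives in $y$ and $y'$. So $d\,\partial_d(u_s^2-u_1^2)$ obeys the same bound. For $d\ge\max(\xi,W)$, the range $|k|<c/d$ in Eq.~(\ref{first}) shows that $u_1^2\ge cA\sigma^2\xi d^{-5}$. If also $\sigma L^{3/2}\le c\xi$, it follows that
\begin{equation}\label{alphaerror}
|\alpha(d)-\alpha_1(d)|\le C\sigma L^{3/2}/\xi ,
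\end{equation}
where $\alpha_1$ is the power index of $u_1$. For gentle edges this justifies the first-order $\alpha$--$\xi$ relation, in spite of the infinite mean square slope.

\section{THE STRENGTH OF THE POTENTIAL FOR STEEP EDGES}

We now prove the lower bound in Eq.~(\ref{sharp}). The mechanism is that the current responds to the rare highest spikes of the edge. Let $\lambda=\ln(\sigma/\xi)\le L$. We may assume that $\lambda$ exceeds a large constant, since otherwise $\xi_*\ge\xi$ is enough.

Put $\ell=\sigma/\sqrt\lambda$. For a small constant $\epsilon$, choose the large level $v=\sigma x_0$ that satisfies
\begin{equation}\label{level}
(\ell/\xi)\,x_0^{1/H}\bar\Phi(x_0)=\epsilon .
\end{equation}
Then $\lambda\le x_0^2\le3\lambda$. We use Eq.~(\ref{pick}) together with $\bar\Phi(x+u)\le e^{-xu}\bar\Phi(x)$. The probability that $|f|$ exceeds $v+2n\ell$ on $|z|\le e^n\ell$ is then at most $C\epsilon(1+2n)^{1/H}e^{-n}$. Sum over $n\ge0$ and take $\epsilon$ small. With probability at least $1/2$,
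\begin{equation}\label{envelope}
|f(z)|\le v+2\ell+2\sqrt{\ell|z|}\quad\text{for all }z .
\end{equation}
Write $f=g+f(0)R/\sigma^2$, where $g(0)=0$ and $g$ is independent of $f(0)$. By Anderson's inequality, $g$ also satisfies Eq.~(\ref{envelope}) with probability at least $1/2$.

The mean effect of a spike of height $u$ is
\[
N(u)=\int dz\,\big\langle Y(z)[g+uR/\sigma^2]-Y(z)[g]\big\rangle .
\]
By Eq.~(\ref{local}) it is finite and nondecreasing. By symmetry it is odd and equals $\int\langle Y(z)\mid f(0)=u\rangle\,dz$. Let $v_1=v+27\ell$ and $q=\bar\Phi(v_1/\sigma)$, and define $G(z)=\mathrm{sgn}f(z)\,1_{|f(z)|>v_1}$. Then
\[
\int\langle Y(z)G(0)\rangle\,dz\ge2qN(v_1).
\]
The Hermite expansion of $G$ gives $0\le\langle G(0)G(r)\rangle\le2qR(r)/\sigma^2$, whose integral is $4q\xi$. The Cauchy-Schwarz inequality for spectral densities at zero wave number now yields
\begin{equation}\label{spike}
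2\sigma^2\xi_*\ge qN(v_1)^2/\xi .
\end{equation}

To bound $N(v_1)$, fix $g$ satisfying Eq.~(\ref{envelope}) and use the coordinate
\[
\zeta=y+W/2-v-2\ell+iz .
\]
Let $\mathcal D$ be the part of the wire $g$ with $\mathrm{Re}\,\zeta>0$, and let $\Sigma$ be the real segment $16\ell\le\zeta\le25\ell$. The left edge has $\mathrm{Re}\,\zeta\le2\sqrt{\ell|z|}$, and the right edge has $\mathrm{Re}\,\zeta\le W+2\sqrt{\ell|z|}$. For small $c_0$, Eq.~(\ref{envelope}) also places the right edge at distance at least $W/2$ from $\Sigma$.

Consider the subharmonic function
\[
\varphi=\max\{0,\ \mathrm{Re}(\zeta-3\sqrt{\ell\zeta})\}.
\]
Since $\mathrm{Re}\sqrt\zeta\ge\sqrt{|z|/2}$, it vanishes on the left boundary of $\mathcal D$ and is at most $W$ in $\mathcal D$. On $\Sigma$ it is at least $4\ell$. A walker started on $\Sigma$ therefore leaves $\mathcal D$ through the right edge with probability at least $4\ell/W$. Its mean square displacement at exit is at least $\ell W$, so its mean exit time is at least $\ell W/2$.

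Let $\chi(\zeta)$ be the probability of hitting $\Sigma$ before leaving $\mathcal D$. It is the Green potential of the equilibrium measure of $\Sigma$~\cite{Port}. The mass of that measure is the capacity of $\Sigma$ in $\mathcal D$. This is at least its capacity in the half plane $\mathrm{Re}\,\zeta>0$, which by scaling is a positive absolute constant. The area integral of the Green function is the mean exit time, so $\iint_{\mathcal D}\chi\ge c\ell W$.

Adding the spike $v_1R/\sigma^2$ moves both edges to the right and puts $\Sigma$ on or beyond the left edge. A walker that hits $\Sigma$ before leaving $\mathcal D$, and then leaves the wire $g$ to the right, leaves the spiked wire to the left. Consequently
\[
\psi[g]-\psi[g+v_1R/\sigma^2]\ge(4\ell/W)\,\chi .
\]
The area integral of the left side is the change of $\int Y\,dz$, and it is nonnegative for every $g$. Thus $N(v_1)\ge c\ell^2$. Since $x_0\ell/\sigma\le\sqrt3$, Eq.~(\ref{level}) gives $q\ge c\bar\Phi(x_0)\ge c(\xi/\ell)\lambda^{-1/(2H)}$. Inserting both bounds in Eq.~(\ref{spike}), we find
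\begin{equation}\label{steep}
\xi_*\ge c\,\sigma\,[\ln(\sigma/\xi)]^{-\frac32-\frac1{2H}} .
\end{equation}
This completes the proof of Eq.~(\ref{sharp}).

At large height $u_s^2/u_1^2\to\xi_*/\xi$. By Eq.~(\ref{steep}) this ratio is unbounded as $\sigma/\xi$ grows, even for wires with arbitrarily small $\sigma/W$.

\section{THE FORM OF THE POTENTIAL AND THE NUMBER OF FRAGMENTS}

We keep the width constant and again allow any $\sigma$. The centroid $Y$ is an increasing functional of $f$, and $R\ge0$. By Pitt's theorem~\cite{Pitt}, $Y$ is associated, meaning that increasing functionals of it have nonnegative covariance. A stationary associated sequence with summable covariances obeys the central limit theorem, jointly over disjoint blocks~\cite{Newman}. We apply this to the integrals of $Y$ over consecutive intervals. It follows that $d^{-1/2}\int\phi(z/d)Y(z)\,dz$ tends to a Gaussian variable of variance $2\sigma^2\xi_*\int\phi^2$ for step functions $\phi$. Its variance never exceeds this value, so the limit extends to all square integrable $\phi$.

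Replacing $Q_d(y,s)$ by $Q_d(0,s)$ turns Eq.~(\ref{field}) into an integral of this form. By the calculation that led to Eq.~(\ref{exact}), the error has mean square $O(d^{-9})$. That calculation also bounds the mean square of each $s$-derivative of $U(ds)/u_s$, uniformly for large $d$. Hence $U(ds)/u_s$ converges in law, with two derivatives on bounded intervals, to the stationary Gaussian process with spectrum $P(\beta)$. The Gaussian potential of Ref.~\cite{Wang} is thus the far-field limit at every amplitude.

The limit has nondegenerate critical points almost surely. So the number of minima in a window of length $nd$ converges in distribution. By Rice's formula, the mean of the limiting number is
\begin{equation}
\frac n{2\pi}\left(\frac{\int\beta^4P\,d\beta}{\int\beta^2P\,d\beta}\right)^{1/2}
=\frac n{2\pi}\sqrt{\frac{315}{32}}\approx0.499\,n .
\end{equation}
In the Thomas-Fermi approximation with negligible axial confinement, each occupied minimum is a density peak. The limiting number of minima contains no information on $\sigma$, $\xi$ or $W$.

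\section{DISCUSSION AND CONCLUSION}

According to Eq.~(\ref{alpha}), an index such as $2.2$ belongs to a finite range of heights, and the true asymptotic index is $5/2$ for every wire in our class. The approach to $5/2$ still constrains the edge. Equations~(\ref{universal}) and (\ref{Lambda}) give $\xi\le(48/35)^{1/2}\Lambda$ with no assumption on the amplitude. Extracting $\xi$ itself from $\alpha$, as proposed in Ref.~\cite{Wu}, is controlled by Eq.~(\ref{alphaerror}) when the edges are gentle.

The criterion for wire quality also changes. First-order theory predicts that the variance of the potential falls in proportion to $\xi$ at fixed $\sigma$. Equation~(\ref{sharp}) shows that, up to logarithms, this gain stops when $\xi$ reaches $\sigma$. To the same accuracy, the quantity to minimize is $\sigma^2(\xi+\sigma)$ rather than $\sigma^2\xi$.

Our results assume a thin film, uniform conductivity and a Gaussian center line. Equations~(\ref{law}) and (\ref{universal}) have explicit constants. We have not evaluated the constants in Eqs.~(\ref{sharp}) and (\ref{alphaerror}), and we do not claim that the powers of the logarithms are optimal.

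In summary, we have obtained the height law of the microtrap potential without expanding in the roughness. The first-order far-field strength is a lower bound at every amplitude. It is accurate when $\sigma\ll\xi$ and fails when $\sigma\gg\xi$, with only a logarithmic window between the two regimes.

\end{document}
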